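# A short proof of the existence theorem for minimal rank-metric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Borello, Neri and Ravagnani proved that minimal $[n,k]_{q^m/q}$ rank-metric codes exist whenever $m,k\ge2$ and $n\ge m+2k-2$. We prove this with one elementary inequality, without Gaussian binomial coefficients or any enumeration by rank. A two-line lemma then gives the best known general length, $m+2k-3$, and the lower bound $m+k-1$. We also give an elementary proof of their theorem on minimal $[m+2,3]$ codes and remove its congruence hypothesis: such codes exist for every $q$ and every $m\ge4$.

## 1. Introduction

Let $q$ be a prime power and $m\ge2$. Put $F=\mathbb F_q$, $L=\mathbb F_{q^m}$ and $Q=q^m\ge4$. An $[n,k]$ *code* is a $k$-dimensional $L$-subspace of $L^n$.

Expand $x\in L^n$ in an $F$-basis of $L$ as $x=\sum_{j=1}^m\gamma_jx^{(j)}$, with $x^{(j)}\in F^n$. The *rank support* $\sigma(x)$ is the $F$-span of the $x^{(j)}$. A code $C$ is *minimal* if
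$$x,y\in C,\quad \sigma(y)\subseteq\sigma(x)\quad\Longrightarrow\quad y\in Lx .$$
It is *nondegenerate* if the columns of a generator matrix are independent over $F$.

**Theorem.** *Let $q$ be any prime power and let $m,k\ge2$.*

**(a)** *A minimal $[n,k]$ code exists for every $n\ge m+2k-3$.*

**(b)** *Every minimal $[n,k]$ code has $n\ge m+k-1$.*

**(c)** *A minimal $[m+2,3]$ code exists if and only if $m\ge4$. Any such code is nondegenerate.*

### Previous results

The main existence theorem of Alfarano, Borello, Neri and Ravagnani [1, Corollary 6.11] is (a) for $n\ge m+2k-2$. Their proof enumerates the pairs of vectors with nested supports, rank by rank. It then estimates the resulting sum of Gaussian binomials using the product $\prod_i(1-q^{-i})^{-1}$.

Xu, Kan and Han [13, Theorem 5.4] improved the length to $m+2k-3$. They also use Gaussian binomials, together with estimates for the number of matrices of bounded rank. Theirs is still the best general bound. For fixed odd $m$ and all sufficiently large $k$, Giannoni [8] has shown that the shortest length is $2k$.

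Part (b) is [1, Corollary 5.10]. It also follows from the generalized Singleton bound and the characterization of minimal codes by Bartoli, Marino and Neri [5, Theorem 3.4].

Existence in (c) is proved in [1, Theorem 6.7] for $m\ge4$ with $m\not\equiv3,5\pmod 6$. That proof quotes existence theorems for scattered subspaces from [4, 6, 7]. Further odd values of $m$ are obtained in [3, 12] under conditions on $q$. Length $m+3$ is obtained without a congruence condition in [10]. The necessity of $m\ge4$ is known from [5, 6].

### What is new

1. **A short proof of the existence theorem of [1]** (Section 2). Like the earlier proofs, it is a first-moment argument. We count in the message space $L^k$ and use only that a support contains the supports of at most $Q^m$ vectors. This bound is uniform, so there is no sum over ranks to estimate.

2. **Length $m+2k-3$ from the same inequality** (Section 3). A failure of minimality never occurs alone, so an expectation below $2$ is enough.

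3. **Part (c) for all $q$ and all $m\ge4$** (Section 4), by one argument that uses none of [4, 6, 7]. To my knowledge, the statement for all $q$ is new when $m\equiv3,5\pmod6$.

The bounds in (a) and (b) are not new. Random codes are a standard tool for studying minimality in the Hamming metric [2]. The count in Lemma 1 is essentially that of [5, Theorem 3.3] (see also [11]). The added observation is that it produces two vectors rather than one. Sharpening a first moment by grouping failures is a familiar device, used with scalar orbits in [9].

No result from the literature is used in the proofs below.

## 2. The existence theorem

Regard $x\in L^n$ as the $F$-linear map $F^n\to L$ given by $a\mapsto\sum_i a_ix_i$. Its kernel is $\sigma(x)^\perp$, so
$$\sigma(y)\subseteq\sigma(x)\iff\ker x\subseteq\ker y .$$
In this case we say that $x$ *covers* $y$. The vectors covered by $x$ form the $L$-space $\operatorname{Hom}_F(F^n/\ker x,\,L)$. Since $\ker x$ has codimension at most $m$,
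$$\text{every }x\in L^n\text{ covers at most }Q^m\text{ vectors.}\tag{1}$$

A *flag* is a pair $\langle u\rangle\subset\langle u,v\rangle$ of $L$-subspaces of $L^k$, of dimensions $1$ and $2$. Given $G\in L^{k\times n}$, call the flag *bad* if $uG$ covers $vG$. Equivalently, $uG$ covers all of $\langle u,v\rangle G$, so the choice of $u$ and $v$ does not matter.

If $G$ has no bad flag, then its rows generate a minimal $[n,k]$ code. Indeed, $G$ has rank $k$ because every vector covers $0$, and minimality is then the definition.

**Proof of (a) for $n\ge m+2k-2$.** Choose $G$ uniformly at random. For linearly independent $u,v$, the vectors $uG$ and $vG$ are independent and uniform in $L^n$. By (1), each flag is bad with probability at most $Q^{m-n}$. Hence the number $N$ of bad flags satisfies
$$\mathbb E N\le\frac{Q^k-1}{Q-1}\cdot\frac{Q^{k-1}-1}{Q-1}\cdot Q^{m-n}<2\,Q^{\,m+2k-3-n},\tag{2}$$
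because $Q^2/(Q-1)^2\le16/9<2$. For $n\ge m+2k-2$ this gives $\mathbb EN<1$, so some $G$ has no bad flag. ∎

This proves the existence theorem of [1] in full.

## 3. One coordinate fewer, and the lower bound

**Lemma 1.** *Let $x,y\in L^n$, and suppose that $K=\ker x\cap\ker y$ has codimension at most $m$ in $F^n$. Then $sx+ty$ covers both $x$ and $y$ for at least two points $(s:t)$ of the projective line over $L$.*

*Proof.* There are at most $Q-1$ nonzero classes $a\in F^n/K$, and each satisfies $s\,x(a)+t\,y(a)=0$ for exactly one of the $Q+1$ points $(s:t)$. At least two points remain, and for these $\ker(sx+ty)=K$. ∎

**Proof of (a).** For $n\ge m+2k-3$, inequality (2) gives a matrix $G$ with at most one bad flag. Suppose that $\langle u\rangle\subset\langle u,v\rangle$ is bad. Then $\ker uG\cap\ker vG=\ker uG$ has codimension at most $m$. Lemma 1 now gives two distinct bad flags $\langle su+tv\rangle\subset\langle u,v\rangle$, a contradiction. So $G$ has no bad flag. ∎

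**Proof of (b).** In a minimal code, no codeword covers two linearly independent codewords. By Lemma 1,
$$\operatorname{codim}(\ker x\cap\ker y)\ge m+1\quad\text{for all linearly independent codewords }x,y.\tag{3}$$
Choose linearly independent codewords $x,y$ whose first $k-2$ coordinates vanish. Their common kernel contains the first $k-2$ standard basis vectors. Thus $n-(k-2)\ge m+1$. ∎

## 4. Dimension three

Call an $F$-subspace of $L^3$ an *obstacle* if it has the form $\langle w,\lambda w\rangle_F$, with $w\ne0$ and $\lambda\in L\setminus F$. An $F$-subspace is *scattered* [6] if it contains no obstacle. Equivalently, it meets each one-dimensional $L$-subspace in $F$-dimension at most $1$.

**Proposition 2.** *For every $q$ and every $m\ge4$, the space $L^3$ has a scattered $F$-subspace of dimension $m+2$.*

We enlarge a copy of the classical scattered space $\{(x,x^q):x\in L\}$ to a space $W$ of dimension $m+3$ with few obstacles. (A different enlargement is used in [12].) We then find a hyperplane of $W$ that contains none of them.

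*Proof.* Write $L=F(\alpha)$, and put $A=\langle1,\alpha\rangle_F$ and $S=\langle1,\alpha,\alpha^2\rangle_F$. Since $1,\alpha,\alpha^2,\alpha^3$ are independent over $F$,
$$\{b\in A:\alpha b\in A\}=F,\qquad\{s\in S:\alpha s\in S\}=A.\tag{4}$$
Define
$$W=\{(a+\alpha x,\ b+x,\ x^q-x):a,b\in A,\ x\in L\},$$
$$H=L\times L\times\{0\},\qquad Z=A\times A\times\{0\},\qquad E=F\times F\times\{0\}.$$
The map $x\mapsto x^q-x$ has kernel $F$. Hence $W\cap H=Z$ and $\dim_FW=4+(m-1)=m+3$.

**Step 1. $W$ contains at most $q^2+q+1$ obstacles.**

The $L$-linear form $\pi(X_1,X_2,X_3)=X_1-\alpha X_2$ sends the displayed element of $W$ to $a-\alpha b\in S$. If this is zero, then $b\in F$ by (4), and $b$ can be absorbed into $x$. So
$$W\cap\ker\pi=\{(\alpha x,\ x,\ x^q-x):x\in L\}.$$
For $\lambda\in L\setminus F$, put $W_\lambda=\{w\in W:\lambda w\in W\}$. If $(\alpha x,x,x^q-x)$ lies in $W_\lambda$, then $\lambda(x^q-x)=(\lambda x)^q-\lambda x$. This says that $(\lambda^q-\lambda)x^q=0$, so $x=0$. Therefore
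$$\pi\text{ is injective on }W_\lambda.\tag{5}$$

It follows that $\pi$ maps an obstacle $\langle w,\lambda w\rangle_F\subseteq W$ onto a two-dimensional subspace of $S$. This image determines the obstacle. Indeed, any obstacle in $W$ with the same image contains vectors $w',w''$ with $\pi(w')=\pi(w)$ and $\pi(w'')=\lambda\pi(w)$. They are $L$-proportional, so $w''=\lambda w'$. Thus $w'\in W_\lambda$, and $w'=w$ by (5). The claim follows because $S$ has $q^2+q+1$ two-dimensional subspaces.

**Step 2. The obstacles in $W$ that meet $Z$ nontrivially are the $q+1$ spaces $Ae$, with $0\ne e\in E$.**

These spaces are obstacles in $Z$, and any two distinct ones meet only in $0$. Conversely, an obstacle in $W$ that meets $Z$ nontrivially lies in $H$, and hence in $Z$. Write it as $\langle w,\lambda w\rangle_F$ with $w=(a,b,0)$.

If $a,b$ spanned $A$, we would have $\lambda A\subseteq A$, and so $\lambda\in F$ by (4). Hence $a,b$ are dependent over $F$, and $w\in Le$ for some nonzero $e\in E$. The obstacle is therefore $Le\cap Z=Ae$.

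Call these obstacles *inner*, and the other obstacles in $W$ *outer*. There are at most $q^2$ outer obstacles, and each meets $Z$ only in $0$.

**Step 3. If $\Lambda_1,\Lambda_2$ are outer, then $Y=(\Lambda_1+\Lambda_2)\cap Z$ has $F$-dimension at most $1$.**

First note that $W_\alpha=E$. Indeed, $E\subseteq W_\alpha$, and by (4) and (5) the map $\pi$ embeds $W_\alpha$ in the two-dimensional space $A$.

Suppose that $\dim_FY\ge2$. The $L$-space $M=L\Lambda_1+L\Lambda_2$ has dimension at most $2$ and is not contained in $H$, while $0\ne Y\subseteq M\cap H$. Hence $M=L\Lambda_1\oplus L\Lambda_2$ and $\dim_L(M\cap H)=1$. So $Y$ contains an obstacle, which is some $Ae$ by Step 2.

Write $e=w_1+w_2$ and $\alpha e=w_1'+w_2'$, with $w_i,w_i'\in\Lambda_i$. Since the sum is direct, $w_i'=\alpha w_i$. Thus $w_i\in W_\alpha\cap\Lambda_i\subseteq Z\cap\Lambda_i=0$ for both $i$, which contradicts $e\ne0$.

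**Step 4. Choosing the hyperplane.**

If there are at least two outer obstacles, fix two distinct ones, $\Lambda_1$ and $\Lambda_2$. By Step 3, choose a nonzero $z\in Z$ with $(\Lambda_1+\Lambda_2)\cap Z\subseteq Fz$. If there are fewer than two, choose any nonzero $z\in Z$.

There are $q^3$ linear functionals $Z\to F$ that vanish at $z$. The number of these vanishing on a given inner obstacle is $q^2$ if the obstacle contains $z$, and $q$ otherwise. At most one inner obstacle contains $z$. Counting the zero functional only once, at most $q^2+q(q-1)<q^3$ of these functionals vanish on some inner obstacle. We may therefore fix $\ell_0:Z\to F$ that vanishes at $z$ but on no inner obstacle.

Let $\ell:W\to F$ be a uniformly random linear extension of $\ell_0$. An outer obstacle meets $Z$ only in $0$, so $\ell$ vanishes on it with probability exactly $q^{-2}$. There are at most $q^2$ such events.

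If there are fewer than two events, their union has probability less than $1$. Otherwise the events for $\Lambda_1$ and $\Lambda_2$ overlap: since $\ell_0$ vanishes on $(\Lambda_1+\Lambda_2)\cap Z$, some extension vanishes on all of $\Lambda_1+\Lambda_2$. So the union again has probability strictly less than $q^2\cdot q^{-2}=1$.

Thus some $\ell$ vanishes on no obstacle in $W$. Its kernel is scattered and has dimension $m+2$. ∎

**Proof of (c).** Let $m\ge4$, and let $U$ be given by Proposition 2. Take an $F$-basis of $U$ as the columns of a $3\times(m+2)$ matrix $G$. For linearly independent $u,v\in L^3$, the map $a\mapsto Ga$ identifies $\ker uG\cap\ker vG$ with $U\cap\langle u,v\rangle^\perp$, which has $F$-dimension at most $1$. On the other hand, $\dim_F\ker uG\ge(m+2)-m=2$. So $uG$ does not cover $vG$, and $G$ generates a minimal $[m+2,3]$ code.

Conversely, let $G$ generate a minimal $[m+2,3]$ code. By (3), the preimage of any one-dimensional $L$-subspace under the map $F^{m+2}\to L^3$, $a\mapsto Ga$, has dimension at most $1$. Hence this map is injective, so the code is nondegenerate, and its image $U$ is scattered. For $\lambda\in L\setminus F$ we then have $U\cap\lambda U=0$. Therefore $2(m+2)\le3m$, that is, $m\ge4$. ∎

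**Remark.** For $m=5$, Proposition 2 gives a scattered subspace of $\mathbb F_{q^5}^3$ of the largest possible dimension, $7=\lfloor15/2\rfloor$, for every $q$. The constructions in [3, 12] require conditions on $q$.
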